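\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\epsilon}

\title{Sharp partial mean field limits in heterogeneous networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

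\begin{document}
\maketitle

\begin{abstract}
A partial mean field system retains the strong links of a network of stochastic differential equations and averages the weak ones. We determine the resulting mean squared error. For the linear model of Chong and Kl\"uppelberg, under their hypotheses, we replace ten of their twelve rates by a single smaller one. For Lipschitz coefficients, with pair interaction in drift and volatility, jumps and dependent noises, we find the worst-case error up to constant factors on every network with bounded row sums. This gives a necessary and sufficient condition for the law of large numbers. Where the condition fails, conditioning repairs the approximation: every such network admits a mean field system in which each particle depends on only $d$ noises and whose error has the optimal order $d^{-1/2}$.
\end{abstract}

\section{Introduction}

Since McKean \cite{McKean}, the basic example in the mean field theory of stochastic differential equations has been
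\begin{equation}\label{McKean}
\dd X_i(t)=\frac1N\sum_{j=1}^N\phi(X_i(t),X_j(t))\,\dd t+\dd B_i(t),\quad i=1,\dots,N,
\end{equation}
with a Lipschitz kernel $\phi$, independent Brownian motions and i.i.d.\ initial values. If the average over $j$ is replaced by an integral against the law of a particle, one obtains independent processes $\bar X_i$. Their pathwise distance from $X_i$ is of order $N^{-1/2}$, see Theorem~1.4 of \cite{Sznitman}.

Many networks also contain strong links, which cannot be averaged. Chong and Kl\"uppelberg \cite{CK} therefore divide the links into a \emph{core} and a \emph{periphery} and take expectations along the periphery only. Their main result, Theorem~3.1, bounds the error of this \emph{partial mean field system} by a sum of twelve rates. It leaves three problems open. First, the bound is not sharp. If nearest-neighbour links on a ring are added to a linear version of \eqref{McKean}, one of the rates equals $1$, although the error is $O(N^{-1/2})$. Second, the theorem is linear. Nonlinear extensions are indicated in \cite{CK} only for a diagonal core or a sparsely occupied periphery. Third, some networks have no useful division into core and periphery.

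Most later work on heterogeneous systems concerns a diagonal core, so that the approximating particles are independent. Jabin, Poyato and Soler \cite{JPS} obtain the mean field limit when row and column sums are bounded and all weights vanish. Lacker, Yeung and Zhou \cite{LYZ} prove sharp relative entropy bounds with respect to the independent projection of \cite{Lacker}; see also \cite{Grass,SY} for Fisher information and fluctuations. At the other extreme, graphs of bounded degree are treated by local weak convergence \cite{LRW}, and one major particle by conditioning \cite{CZ}. Two papers are closer to our setting. Chen, Majda and Tong \cite{CMT} consider a ring with additional mean field drift and additive Gaussian noise, and dominate its covariances by those of a linear system. Keliger and R\'ath \cite{KR} bound the variance of averages for finite-state Markov processes on networks and, for symmetric rates, characterize when it vanishes. We know of no earlier result that identifies the error of the partial mean field system for a general core.

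We introduce the models in Section~\ref{S2} and state the laws of large numbers in Section~\ref{S3}. Theorem~\ref{linear} improves the main theorem of \cite{CK} under the same hypotheses, and shows that the new rate is attained by cooperative systems up to a $\sqrt{\log\log}$ factor. Our main result, Theorem~\ref{main}, concerns Lipschitz coefficients. It gives upper and lower bounds for the worst-case error that match up to constants on every network. The rate is computed from a deterministic differential equation, and Corollary~\ref{iff} turns it into a criterion in terms of matrix powers. In Section~\ref{S4} we dispense with the core--periphery structure. Theorem~\ref{cond} constructs a conditional mean field system that is, up to a constant, the best approximation depending on prescribed noises. With $d$ well-chosen noises per particle its error is $O(d^{-1/2})$. The proofs are in Section~\ref{S5}.

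Our method is to resample one noise at a time and to apply the Efron--Stein decomposition \cite{ES}. Such resampling was used for exchangeable mean field dynamics by Duerinckx \cite{Duerinckx}, and comparison with a deterministic system appears in \cite{CMT}. The additional ingredients here are the nonlinear comparison equation \eqref{ode}, a system that attains it, and a decoupling inequality for pair kernels (Lemma~\ref{decouple}). We study the pathwise $L^2$-error on a finite time interval throughout. We do not improve the entropy bounds of \cite{LYZ}, which concern a different distance.

\section{The model}\label{S2}

We fix $T>0$ and $v\ge1$ and use the following notation.

\medskip\noindent
\begin{tabular}{p{2.9cm}p{11.9cm}}
$c,C$ & positive constants that depend only on $T$ and $v$ and may change from line to line; $x\asymp y$ means $cy\le x\le Cy$;\\
$B_i,B',B^\times,|B|$ & the $i$-th row, the transpose, the off-diagonal part and the entrywise absolute value of a matrix; inequalities and minima $\wedge$ are entrywise;\\
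$|g|_1,|g|_2$ & the $\ell^1$- and $\ell^2$-norms of a row vector;\\
$|B|_\infty,|B|_{2,\infty},|B|_\dd$ & $\sup_i|B_i|_1$, $\sup_i|B_i|_2$ and $\sup_i|B_{ii}|$;\\
$|x|,\|Y\|$ & the Euclidean norm of a state or coefficient, and $\E[|Y|^2]^{1/2}$;\\
$\|Y\|_t$ & $\sup_i\|\sup_{s\le t}|Y_i(s)|\,\|$ for a family of processes.
\end{tabular}

\medskip\noindent
Solutions are adapted and c\`adl\`ag, with finite norm $\|\cdot\|_T$. In both models below, $X$ is the interacting particle system (IPS), $\bar X$ is the partial mean field system (PMFS), $\bar X(0)=X(0)$, and
\[ \Delta:=\|X-\bar X\|_T. \]

\subsection{Linear systems}\label{S21}

This is the model of \cite{CK}. The particles are real-valued and indexed by $\mathbb N$. With $x.y$ denoting the entrywise product,
\begin{align}
\dd X&=aX\,\dd t+\sigma X_-.\dd L+fb\,\dd t+\rho\,\dd M,\label{linIPS}\\
\dd\bar X&=\big(a^\CC\bar X+a^\PP\E[\bar X]+f^\CC b+f^\PP\E[b]\big)\dd t+\big(\sigma^\CC\bar X_-+\sigma^\PP\E[\bar X]\big).\dd L+\rho^\CC\,\dd M.\label{linPMFS}
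\end{align}
Each of the time-dependent matrices $a,\sigma,f,\rho$ is the sum of a core part (superscript $\CC$) and a periphery part (superscript $\PP$). The parts of $a,\sigma,f$ are deterministic and measurable, and those of $\rho$ are predictable. The process $L$ is a centred L\'evy process relative to the filtration, $b$ is progressively measurable, and $M$ is a square-integrable martingale with $\dd\langle M,M\rangle=\chi(t)\,\dd t$. As in \cite{CK}, the series defining the stochastic integrals are assumed to converge in $L^2$.

For $\diamond\in\{\CC,\PP\}$ put $A^\diamond=\sup_{t\le T}|a^\diamond(t)|$ and $\Si^\diamond=\sup_{t\le T}|\sigma^\diamond(t)|$. We assume that
\begin{equation}\label{rows}
|A^\CC+A^\PP|_\infty\le v,\qquad|\Si^\CC+\Si^\PP|_\infty\le v,
\end{equation}
and that $v$ also bounds, for all $i$ and $t\le T$, the numbers
\[
\|X_i(0)\|,\quad\|L_i(1)\|,\quad\|b_i(t)\|,\quad|f_i^\CC(t)|_1+|f_i^\PP(t)|_1,\quad\Big(\sum_{\diamond,j,k}\big|\E[\rho^\diamond_{ij}\rho^\diamond_{ik}\chi_{jk}](t)\big|\Big)^{1/2}.
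\]
These are the hypotheses of Theorem~3.1 in \cite{CK}.

\subsection{Lipschitz systems}\label{S22}

There are $N$ particles in $\R^m$ and $K$ independent \emph{sources} of randomness. No constant will depend on $N$, $m$ or $K$. The stochastic basis is the usual augmentation of a product of $K$ filtered probability spaces, with points $\omega=(\omega_1,\dots,\omega_K)$. Source $k$ carries a real square-integrable martingale $M_k$ with $M_k(0)=0$ and $\langle M_k\rangle(t)=t$, for instance a normalized L\'evy process. It may carry further randomness as well. We write $Y^{[k]}$ for a random object $Y$ in which $\omega_k$ has been replaced by an independent copy.

The IPS is
\begin{equation}\label{IPS}
\dd X_i=F_i(t,X,\Phi_i)\,\dd t+\sum_{k=1}^KG_{ik}(t,X_-,\Psi_i)\,\dd M_k,
\end{equation}
with the periphery fields
\[
\Phi_i=\sum_jA^\PP_{ij}\,\phi_{ij}(t,X_i,X_j),\qquad\Psi_i=\sum_j\Si^\PP_{ij}\,\psi_{ij}(t,X_{i-},X_{j-}).
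\]
The coefficients $F_i$ and $G_i=(G_{ik})_k$ are predictable. The kernels $\phi_{ij},\psi_{ij}$ are deterministic, measurable and $\R^m$-valued. The PMFS is \eqref{IPS} with $X$ replaced by $\bar X$ and the fields replaced by
\[
\bar\Phi_i=\sum_jA^\PP_{ij}\int\phi_{ij}(t,\bar X_i,y)\,\mu_j(t,\dd y),\qquad\bar\Psi_i=\sum_j\Si^\PP_{ij}\int\psi_{ij}(t,\bar X_{i-},y)\,\mu_j(t,\dd y),
\]
where $\mu_j(t,\cdot)$ is the law of $\bar X_j(t)$.

A \emph{network} consists of nonnegative $N\times N$ matrices $A^\CC,A^\PP,\Si^\CC,\Si^\PP$ satisfying \eqref{rows} and a nonnegative $N\times K$ matrix $\Ga$ of \emph{loadings}, normalized by $1/v\le|\Ga_i|_2\le v$. We put $W=A^\CC+\Si^\CC$. For $\lambda\in\{0,1\}$, a system is \emph{$\lambda$-admissible} if the following hold for all indices and arguments.
\begin{itemize}
\item[(A1)] $\|X_i(0)\|$, $\|F_i(t,0,0)\|$, $\|G_i(t,0,0)\|$, $|\phi_{ij}(t,0,0)|$ and $|\psi_{ij}(t,0,0)|$ are at most $v$.
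\item[(A2)] We have $|\phi_{ij}(t,x,y)-\phi_{ij}(t,\tilde x,\tilde y)|\le\lambda|x-\tilde x|+|y-\tilde y|$, the same for $\psi_{ij}$, and
\begin{align*}
|F_i(t,x,z)-F_i(t,\tilde x,\tilde z)|&\le\textstyle\sum_jA^\CC_{ij}|x_j-\tilde x_j|+|z-\tilde z|,\\
|G_i(t,x,z)-G_i(t,\tilde x,\tilde z)|^2&\le\textstyle\big(\sum_j\Si^\CC_{ij}|x_j-\tilde x_j|\big)^2+|z-\tilde z|^2.
\end{align*}
\item[(A3)] We have $\|X_i(0)-X_i^{[k]}(0)\|\le\Ga_{ik}$. Moreover, there are random variables with $\|\eta_{ik}(t)\|\le\Ga_{ik}$ such that each of $|F_i-F_i^{[k]}|$, $|G_i-G_i^{[k]}|$ and $|G_{ik}|$, evaluated at $(t,x,z)$, is at most
\[ \textstyle\eta_{ik}(t)+\Ga_{ik}\big(\sum_jW_{ij}|x_j|+|z|\big). \]
\end{itemize}

Thus $\lambda=1$ allows pair kernels as in \eqref{McKean}, while for $\lambda=0$ the kernels depend only on the sending particle, as in \eqref{linIPS}. An additive Lipschitz bound for $G_i$ implies the one in (A2) after $\Si^\CC$ and $\Si^\PP$ are multiplied by $\sqrt2$. Condition (A3) says that $\Ga_{ik}$ bounds the direct effect of source $k$ on particle $i$. If every particle has its own independent noise and initial value, then $\Ga$ is a multiple of the identity $\mathrm I$. A driving noise $\sum_k\gamma_{ik}M_k$ contributes a multiple of $|\gamma_{ik}|$ to $\Ga_{ik}$.

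The \emph{worst-case error} $\cale_\lambda$ of a network is the supremum of $\Delta$ over all $\lambda$-admissible systems, in all dimensions $m$.

\section{Law of large numbers}\label{S3}

The rates for both models have the form
\begin{equation}\label{R}
\sup_i\bigg(\int_0^Tq_i(A^\PP,t)\,\dd t+\Big(\int_0^Tq_i(\Si^\PP,t)^2\,\dd t\Big)^{1/2}\bigg),
\end{equation}
where $q_i(P,t)$ measures the fluctuation that particle $i$ receives through the periphery matrix $P\in\{A^\PP,\Si^\PP\}$.

For linear systems let $\beta=f^\CC(b-\E[b])$ and $S(t)=\E[\rho^\CC\chi(\rho^\CC)'](t)$. We collect the covariances of the inputs in the matrix
\[
Q=|\cov[X(0)]|+|\Si^\CC+\Si^\PP|_\infty^2\,|\cov[L(1)]|+\int_0^T\!\!\int_0^T|\cov[\beta(s),\beta(t)]|\,\dd s\,\dd t+\int_0^T|S(t)|\,\dd t,
\]
and let $R_\lin$ be \eqref{R} with
\[
q_i(P,t)=\big(P_i\,\ee^{tA^\CC}Q\,(P_i\,\ee^{tA^\CC})'\big)^{1/2}.
\]
The bound in \cite{CK} is $\Delta\le C(r_1+\dots+r_{12})$. Two of its rates describe the periphery noise that \eqref{linPMFS} discards:
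\[
r_5=\sup_{t\le T}|f^\PP\cov[b](f^\PP)'|_\dd^{1/2},\qquad r_6=\sup_{t\le T}|\E[\rho^\PP\chi(\rho^\PP)']|_\dd^{1/2}.
\]
The rates $r_7$ and $r_8$ are $|P(A^\CC)^\times|_\infty$ for the two choices of $P$. The remaining eight are $\big|P|B|P'\big|_\dd^{1/2}$, where $B$ is $\cov[X(0)]$, $\cov[L(1)]$, $\cov[\beta(s),\beta(t)]$ or $S(t)$, with a supremum over $s,t\le T$.

We call a linear system \emph{cooperative} if
\begin{itemize}
\item $a^\CC,a^\PP,\sigma^\PP$ are constant in time and $(a^\CC)^\times,a^\PP,\sigma^\PP\ge0$;
\item $f^\PP=\rho^\PP=0$ and $b$ is independent of $\calf(0)$;
\item $\cov[X(0)]\ge Q/v$, and $\|L_i(1)\|\ge1/v$ whenever $\sigma_i^\PP\ne0$.
\end{itemize}

\begin{Theorem}\label{linear}
Under the assumptions of Section~\ref{S21}, equations \eqref{linIPS} and \eqref{linPMFS} have unique solutions, and the following hold.
\begin{enumerate}
\item[(1)] $\Delta\le C(R_\lin+r_5+r_6)$.
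\item[(2)] $R_\lin\le C\sum_{\iota\ne5,6}r_\iota$.
\item[(3)] If the system is cooperative and $R_\lin>0$, then $\Delta\ge cR_\lin\big/\sqrt{\log\log(\ee^\ee+1/R_\lin)}$.
\end{enumerate}
\end{Theorem}

Parts (1) and (2) imply Theorem~3.1 of \cite{CK}, and Example~\ref{ring} shows that the improvement is strict. The logarithm in (3) cannot be removed, see Example~\ref{loglog}.

For Lipschitz systems, $\ee^{tA^\CC}$ is replaced by an $N\times K$ \emph{influence matrix} $u(t)$. It is the limit as $\delta\downarrow0$ of the solution to
\begin{equation}\label{ode}
\frac{\dd}{\dd t}u^\delta_{jk}=(A^\CC u^\delta+\Ga)_{jk}+\frac{(\Si^\CC u^\delta+\Ga)_{jk}^2}{2(u^\delta_{jk}+\delta)},\qquad u^\delta(0)=\Ga.
\end{equation}
The limit exists by Lemma~\ref{odelemma}. Let $R_\lambda$ be \eqref{R} with
\begin{equation}\label{q}
q_i(P,t)=|(Pu(t))_i|_2+\lambda\sum_jP_{ij}\,|u_i(t)\wedge u_j(t)|_2.
\end{equation}

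\begin{Theorem}\label{main}
Let $\lambda\in\{0,1\}$. For every $\lambda$-admissible system the IPS and the PMFS have unique solutions. For every network,
\[ cR_\lambda\le\cale_\lambda\le CR_\lambda. \]
\end{Theorem}

The first term in \eqref{q} is the fluctuation of the periphery field. The second is the overlap between the sources that drive a particle and those that drive its periphery neighbours.

\begin{Remark}
Lemma~\ref{odelemma} gives the explicit bound
\begin{equation}\label{Xi}
u(t)\le C\,\Xi\,\Ga,\qquad\Xi:=\sum_{n\ge0}\frac{(T+\sqrt T)^n}{\sqrt{n!}}\,W^n.
\end{equation}
If $\Si^\CC$ is diagonal, it gives $u(t)\asymp\ee^{tA^\CC}\Ga$. In that case $R_0$ has the same order as $R_\lin$ computed with $Q=\Ga\Ga'$.
\end{Remark}

\begin{Remark}
The lower bound in Theorem~\ref{main} is a worst-case statement. It says that no bound in terms of the network alone can be better. The extremal system has dimension $m=2K+1$ and random coefficients, and we do not claim the same lower bound in a fixed dimension.
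\end{Remark}

\subsection{A necessary and sufficient condition}

\begin{Corollary}\label{iff}
Consider a sequence of networks, or of linear systems, with a common bound $v$.
\begin{enumerate}
\item[(1)] For either value of $\lambda$, we have $\cale_\lambda\to0$ if and only if
\begin{equation}\label{crit}
\big|(A^\PP+\Si^\PP)(A^\CC+\Si^\CC)^n\,\Ga\big|_{2,\infty}\to0\quad\text{for every }n\ge0.
\end{equation}
\item[(2)] For cooperative linear systems, $\Delta\to0$ if and only if
\[ \big|P(A^\CC)^nQ\,(P(A^\CC)^n)'\big|_\dd\to0\quad\text{for every }n\ge0\text{ and }P\in\{A^\PP,\Si^\PP\}. \]
Together with $r_5,r_6\to0$, this condition is sufficient for all linear systems.
\end{enumerate}
\end{Corollary}

For $\Ga=\mathrm I$, the bounded row sums make \eqref{crit} equivalent to the convergence to zero of the largest entry of each of these matrices. In words, no single source may reach a particle with non-vanishing total weight through core links followed by one periphery link.

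\subsection{Propagation of chaos in the presence of a core}

\begin{Corollary}\label{nohub}
Suppose that $K=N$ and $\Ga\ge\mathrm I/v$, and that $|\Ga|_\infty$, $|\Ga'|_\infty$ and $|W'|_\infty$ are at most $v$. Then
\[ \cale_0\asymp\cale_1\asymp|A^\PP+\Si^\PP|_{2,\infty}. \]
For linear systems, $R_\lin\le C|A^\PP+\Si^\PP|_{2,\infty}$ whenever $|Q|_\infty\le v$ and $|(A^\CC)'|_\infty\le v$.
\end{Corollary}

A diagonal core gives the classical estimate for \eqref{McKean} and its weighted version. The corollary shows that the same rate persists for every core with bounded column sums. The periphery need not be sparse, and its column sums are unrestricted.

\begin{Example}\label{ring}
Take $N\ge2$ particles with independent noises and initial values. Let $a^\CC_{i,i+1}=1$, with indices modulo $N$, and $a^\PP_{ij}=1/N$. Let all other core and periphery interactions vanish, and $f^\PP=\rho^\PP=0$. Then $r_7=1$, so the bound of \cite{CK} does not tend to zero. Corollary~\ref{nohub} gives $\Delta\le CN^{-1/2}$, and it does so for Lipschitz coefficients as well.
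\end{Example}

\subsection{Three examples on the form of the rates}

\begin{Example}
The matrix $\Si^\CC$ is irrelevant for the linear criterion apart from its norm, but it enters \eqref{crit}. To see why, let $X_1\equiv\zeta$ be uniform on $\{0,1\}$, and let $\dd X_j=X_1\,\dd M_j$ for $1<j<N$ with independent Brownian motions and $X_j(0)=0$. The last particle has the periphery drift $N^{-1}\sum_{1<j<N}h(X_j)$. For $h(x)=x$ the error has order $N^{-1/2}$. For $h(x)=|x|$ the drift converges to the random quantity $\zeta\sqrt{2t/\pi}$, and the error does not vanish.
\end{Example}

\begin{Example}
The overlap term can dominate. Let $\Ga=\mathrm I$ and $\Si^\CC=\Si^\PP=0$. Take $n$ hubs with $n^2$ followers each, every follower receiving a core link of weight $1/n$ from its hub. One further particle receives a core link of weight $1/n$ from every hub and a periphery link of weight $n^{-3}$ from every follower. Since $u(t)\asymp\mathrm I+tA^\CC$, Theorem~\ref{main} gives $\cale_0\asymp n^{-3/2}$ and $\cale_1\asymp n^{-1}$.
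\end{Example}

\begin{Example}\label{loglog}
Let $T=1$. For $\ell=1,\dots,n$ take disjoint directed core paths of $2^\ell-1$ drift links with unit weights. The origin of path $\ell$ starts at $\zeta_\ell$, where the $\zeta_\ell$ are independent standard normal variables. All other initial values and all noises vanish. One more particle receives a periphery link of weight $\eps\,(2^\ell)!$ from the end of path $\ell$, where $\eps=1/(2\,(2^n)!)$.

This system is cooperative, and the error of the last particle is $\eps\sum_\ell\zeta_\ell t^{2^\ell}$. Abel summation and Doob's inequality give $\Delta\le2\eps\sqrt n$. On the other hand, for this particle $q(A^\PP,t)=\eps(\sum_\ell4^\ell t^{2(2^\ell-1)})^{1/2}$, which is at least $\eps2^\ell/\ee$ on $[1-2^{-\ell},1-2^{-\ell-1}]$. Hence $R_\lin\asymp\eps n$ and $\log\log(1/R_\lin)\asymp n$ for large $n$. So Theorem~\ref{linear}(3) is sharp.
\end{Example}

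\section{Conditional mean field limits}\label{S4}

Some networks have no small core. Let $X_1\equiv\zeta$ be random, let $\dd X_j=X_1\,\dd t+\dd M_j$ for $1<j<N$, and let $\dd X_N=N^{-1}\sum_{1<j<N}X_j\,\dd t$. If only $o(N)$ of the links into particle $N$ are placed in the core, then $\bar X_N$ asymptotically loses its dependence on $\zeta$, whereas $X_N$ does not. The remedy is to condition on the source of $\zeta$. We show that this works in general, provided that each particle may condition on its own set of sources.

Consider an admissible system with $A^\PP=\Si^\PP=0$, and write its coefficients as $F_i(t,x)$ and $G_i(t,x)$. Every IPS of Section~\ref{S22} has this form once the fields are substituted into the coefficients and the network and $v$ are adjusted. Given sets $S_i\subseteq\{1,\dots,K\}$, let $\E_i$ denote integration over the sources outside $S_i$, that is, conditional expectation given $(\omega_k)_{k\in S_i}$. The \emph{conditional mean field system} is
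\begin{equation}\label{CMFS}
\dd\hat X_i=\E_i[F_i(t,\hat X)]\,\dd t+\sum_{k\in S_i}\E_i[G_{ik}(t,\hat X_-)]\,\dd M_k,\qquad\hat X_i(0)=\E_i[X_i(0)].
\end{equation}
It is a closed system in which $\hat X_i$ depends only on the sources in $S_i$. With one source per particle, $S_i=\{i\}$ gives the independent projection \cite{Lacker}, and $S_i=\{1,i\}$ conditions on a major particle as in \cite{CZ}.

\begin{Theorem}\label{cond}
For any sets $S_i$, equation \eqref{CMFS} has a unique solution, and the following hold.
\begin{enumerate}
\item[(1)] $\|X-\hat X\|_T\le C\|X-Y\|_T$ for every c\`adl\`ag $Y$ such that each $Y_i$ depends only on the sources in $S_i$.
\item[(2)] With $B=(\mathrm I+W)\,\Xi\,\Ga$, we have $\|X-\hat X\|_T\le C\max_i\big(\sum_{k\notin S_i}B_{ik}^2\big)^{1/2}$.
\item[(3)] Suppose that $|\Ga|_\infty\le v$. For every $d\ge1$ there are sets $S_i$ of size at most $d$, depending only on $T$ and the network, such that
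\[ \|X-\hat X\|_T\le Cd^{-1/2}. \]
\item[(4)] For every $d\ge1$ there is a system with $v=1$ and $\Ga=\mathrm I$ such that $\|X-Y\|_T\ge cd^{-1/2}$ whenever each $Y_i$ depends on at most $d$ sources.
\end{enumerate}
\end{Theorem}

Part (3) requires no small weights, no sparsity and no bound on column sums. Part (1) is an analogue of C\'ea's lemma for Galerkin schemes \cite{Cea}. Approximation by functions of few coordinates is the theme of the junta theorems \cite{Friedgut,Austin}. Here the approximants also solve a closed system of equations.

\section{Proofs}\label{S5}

We begin with a standard stability estimate. Let $\calt$ be the map that inserts a family of processes into the right-hand side of the integral form of \eqref{linIPS}, \eqref{linPMFS}, \eqref{IPS} or its PMFS. The row sum bounds and Doob's inequality give
\begin{equation}\label{lip}
\|\calt0\|_T\le C,\qquad\|\calt Y-\calt\tilde Y\|_t^2\le C\int_0^t\|Y-\tilde Y\|_s^2\,\dd s.
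\end{equation}

\begin{Lemma}\label{stab}
A map satisfying \eqref{lip} has a unique fixed point $X$, and $\|X-Y\|_T\asymp\|\calt Y-Y\|_T$ for all $Y$. In particular, $\|X\|_T\le C$.
\end{Lemma}

\begin{proof}
Picard iteration gives the fixed point. The upper bound follows from
$\|X-Y\|_t\le\|\calt X-\calt Y\|_t+\|\calt Y-Y\|_T$ and Gronwall's inequality. The lower bound follows from $\calt Y-Y=(\calt Y-\calt X)+(X-Y)$.
\end{proof}

This settles existence and uniqueness in Theorems~\ref{linear} and~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $\xi=\bar X-\E[\bar X]$. By Lemma~\ref{stab}, applied to the IPS with $Y=\bar X$, we have $\Delta\asymp\|U\|_T$, where
\begin{equation}\label{U}
U(t)=\int_0^t\big(a^\PP\xi+f^\PP(b-\E[b])\big)\dd s+\int_0^t\sigma^\PP\xi_-.\dd L+\int_0^t\rho^\PP\,\dd M.
\end{equation}

(1) Put $w=\sigma^\CC\bar X_-+\sigma^\PP\E[\bar X]$, so that $\|w_j(t)\|\le C|\Si^\CC+\Si^\PP|_\infty$. Then
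\[ \dd\xi=a^\CC\xi\,\dd t+\beta\,\dd t+\rho^\CC\,\dd M+w.\dd L. \]
Iterating this equation and using the stochastic Fubini theorem gives
\begin{equation}\label{voc}
\xi(t)=\Pi(t,0)\xi(0)+\int_0^t\Pi(t,s)\big(\beta(s)\,\dd s+\rho^\CC(s)\,\dd M(s)+w(s).\dd L(s)\big).
\end{equation}
Here $\Pi$ is the propagator of $a^\CC$. Its series of iterated integrals shows that $|\Pi(t,s)|\le\ee^{tA^\CC}$, and all series converge absolutely in $L^2$ by \eqref{rows}.

Let $p$ be a row vector with $|p_j|\le P_{ij}$ for all $j$, and let $g=P_i\ee^{tA^\CC}$. Multiply \eqref{voc} by $p$. The second moment of each of the four terms is at most $CgQg'$. For instance, that of the last term is
\[
\int_0^t\sum_{j,k}(p\Pi(t,s))_j(p\Pi(t,s))_k\,\E[w_j(s)w_k(s)]\,\cov[L_j(1),L_k(1)]\,\dd s.
\]
Hence
\begin{equation}\label{pxi}
\|p\,\xi(t)\|\le Cq_i(P,t).
\end{equation}
Inserting this into \eqref{U} and using Doob's inequality proves (1).

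(2) Although $Q$ need not be positive semidefinite, for nonnegative row vectors $g,h$ we have
\begin{equation}\label{CS}
gQh'\le C(gQg')^{1/2}|h|_1.
\end{equation}
It suffices to check this for unit coordinate vectors $h$ and for each summand of $Q$. If $B$ is a covariance matrix and $\eps_j$ is the sign of $B_{jk}$, the Cauchy--Schwarz inequality gives
\[ \textstyle\sum_jg_j|B_{jk}|=\sum_jg_j\eps_jB_{jk}\le(g|B|g')^{1/2}B_{kk}^{1/2}. \]
This handles the first two summands and, after integration, the fourth. For the third, fix $t$ and let $\eps_j(s)$ be the sign of $\cov[\beta_j(s),\beta_k(t)]$. Apply the Cauchy--Schwarz inequality to $\sum_jg_j\int_0^T\eps_j(s)\beta_j(s)\,\dd s$ and $\beta_k(t)$, and integrate over $t$. This proves \eqref{CS}.

Duhamel's formula around the diagonal of $A^\CC$ gives $\ee^{tA^\CC}\le\ee^{vT}(\mathrm I+T(A^\CC)^\times\ee^{TA^\CC})$. Therefore $P_i\ee^{tA^\CC}\le C(P_i+h)$ for some $h\ge0$ with $|h|_1\le C|P(A^\CC)^\times|_\infty$. By \eqref{CS} and the boundedness of the entries of $Q$,
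\[ q_i(P,t)\le C\big((P_iQP_i')^{1/2}+|P(A^\CC)^\times|_\infty\big). \]
The first term is at most a constant times the sum of the four covariance rates that involve $P$.

(3) For $g\ge0$ let $\nu(g)=\|g\,\xi(0)\|$. Then $\nu(g)^2\asymp gQg'$. Since $\cov[X(0)]\ge0$ entrywise, $\nu$ is monotone and satisfies $\nu(g+h)^2\ge\nu(g)^2+\nu(h)^2$ for $g,h\ge0$. By \eqref{voc}, $\E[\xi(t)\,|\,\calf(0)]=\ee^{ta^\CC}\xi(0)$. Also $\ee^{ta^\CC}\ge\ee^{-2vT}\ee^{tA^\CC}$, because $a^\CC+2v\mathrm I\ge A^\CC$. Fix $i$ and put $g(t)=A_i^\PP\ee^{tA^\CC}$. Conditioning $U_i(T)$ on $\calf(0)$ gives
\begin{equation}\label{low}
\nu\Big(\int_0^Tg(t)\,\dd t\Big)\le C\Delta.
\end{equation}

Let $t_\ell=T(1-2^{-\ell})$ and $g_\ell=\int_{t_\ell}^{t_{\ell+1}}g(t)\,\dd t$. As $g$ is nondecreasing, $\int_{t_\ell}^{t_{\ell+1}}\nu(g(t))\,\dd t\le2\nu(g_{\ell+1})$. For $n\ge1$ we have $(T/t_n)^{2^n}\le4$. Splitting the exponential series at order $2^n$ therefore gives $\nu(g(T))\le4\nu(g(t_n))+C\ee^{-2^n}$, whence
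\[ \int_{t_n}^T\nu(g(t))\,\dd t\le8\nu(g_n)+C\ee^{-2^n}. \]
By the Cauchy--Schwarz inequality, the superadditivity of $\nu^2$ and \eqref{low},
\[
\int_0^Tq_i(A^\PP,t)\,\dd t\le C\sum_{\ell=1}^n\nu(g_\ell)+C\ee^{-2^n}\le C\sqrt n\,\Delta+C\ee^{-2^n}.
\]

Conditioning on $\calf(0)$ also gives $\|\sigma_i^\PP\xi(t)\|\ge cq_i(\Si^\PP,t)$. So the martingale part of $U_i(T)$ has norm at least $c(\int_0^Tq_i(\Si^\PP,t)^2\,\dd t)^{1/2}$. By \eqref{pxi}, that norm is at most $C\Delta+C\int_0^Tq_i(A^\PP,t)\,\dd t$. Altogether $R_\lin\le C\sqrt n\,\Delta+C\ee^{-2^n}$. Now take the smallest $n\ge1$ for which the last term is at most $R_\lin/2$.
\end{proof}

We turn to Lipschitz systems and first analyze \eqref{ode}. Its columns are decoupled. Given a column $\gamma$ of $\Ga$, we call $y\colon[0,T]\to[0,\infty)^N$ a \emph{subsolution} if $y(0)\le\gamma$, each $y_j^2$ is absolutely continuous, and almost everywhere
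\begin{equation}\label{sub}
\frac{\dd}{\dd t}y_j^2\le2y_j(A^\CC y+\gamma)_j+(\Si^\CC y+\gamma)_j^2.
\end{equation}

\begin{Lemma}\label{odelemma}
The solution $u^\delta$ of \eqref{ode} exists on $[0,T]$ and is nondecreasing in $t$. As $\delta\downarrow0$ it converges uniformly to a limit $u\ge u^\delta$, and the following hold.
\begin{enumerate}
\item[(1)] Every subsolution is bounded by the corresponding column of $u$.
\item[(2)] The bound \eqref{Xi} holds. In particular, $|u(t)|_{2,\infty}\le C$.
\item[(3)] $u(t)\ge(h/2)^nW^n\Ga$ if $0<h\le1$ and $nh\le t$.
\item[(4)] If $\Si^\CC$ is diagonal, then $u(t)\asymp\ee^{tA^\CC}\Ga$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a column $\gamma$, and write $u^\delta$ for the corresponding column of the solution. For nonnegative functions, the inequality $\frac{\dd}{\dd t}y^2\le2yf+g^2$ implies
\[ \textstyle y(t)\le y(0)+\int_0^tf+(\int_0^tg^2)^{1/2}. \]
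Indeed, on $[0,t]$ the function $s\mapsto(\eps+y(0)^2+\int_0^tg^2+2\int_0^syf)^{1/2}$ dominates $y$ and has derivative at most $f$, for any $\eps>0$. Hence a subsolution satisfies
\[
y_j(t)\le C\gamma_j+(1+\sqrt T)\Big(\int_0^t(Wy)_j^2\,\dd s\Big)^{1/2}.
\]
Iteration with Minkowski's inequality gives $y\le C\,\Xi\gamma$. The right-hand side of \eqref{ode} is nonnegative and locally Lipschitz, and $u^\delta$ is a subsolution for as long as it exists. So it exists on $[0,T]$ and is nondecreasing, and $u:=\sup_\delta u^\delta$ satisfies (2).

Let $\varphi(t)=2\delta\ee^{(v+v^2)t}$ and $z_j=u_j^\delta+\varphi$. We use the inequality $(s_1+s_2)^2/(r_1+r_2)\le s_1^2/r_1+s_2^2/r_2$ with $r_1=u_j^\delta+\delta$ and $r_2=\varphi-\delta\ge\varphi/2$. It gives
\[
(A^\CC z+\gamma)_j+\frac{(\Si^\CC z+\gamma)_j^2}{2z_j}\le\frac{\dd}{\dd t}u_j^\delta+v\varphi+v^2\varphi=\frac{\dd}{\dd t}z_j.
\]
Let $y$ be a subsolution. At almost every time with $y_j>z_j$, \eqref{sub} yields
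\[
\frac{\dd}{\dd t}y_j\le(A^\CC y+\gamma)_j+\frac{(\Si^\CC y+\gamma)_j^2}{2z_j}\le\frac{\dd}{\dd t}z_j+C_\delta\max_l(y_l-z_l)^+
\]
with some finite $C_\delta$. Gronwall's inequality gives $y\le z\le u^\delta+C\delta$. This proves (1). Applied to $y=u^{\delta'}$, it also gives $u^\delta\le u\le u^\delta+C\delta$.

By monotonicity in time, \eqref{ode} implies $u^\delta(s+h)\ge hA^\CC u^\delta(s)$ and $u^\delta(s+h)+\delta\ge\sqrt h\,\Si^\CC u^\delta(s)$. Thus $u(s+h)\ge(h/2)Wu(s)$, which gives (3). If $\Si^\CC$ is diagonal, then $\gamma\le u^\delta$ shows that the derivative of $u^\delta$ lies between $A^\CC u^\delta$ and $A^\CC u^\delta+Cu^\delta$. This gives (4).
\end{proof}

\begin{Lemma}\label{infl}
For every admissible system, $\|\bar X_i(t)-\bar X_i^{[k]}(t)\|\le Cu_{ik}(t)$.
\end{Lemma}

\begin{proof}
Fix $k$. Let $\gamma$ be the $k$-th column of $\Ga$, and let $y_i(t)$ denote the left-hand side. Adjoin the copy of source $k$ to the filtered space. Then $\bar X^{[k]}$ solves the PMFS with resampled data and the same laws $\mu_j$. In particular, $\bar\Phi_i$ and $\bar\Psi_i$ are the same deterministic $v$-Lipschitz functions of the $i$-th particle in both systems.

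By Lemma~\ref{stab}, the bound in (A3) has $L^2$-norm at most $C\gamma_i$ when evaluated along $\bar X$. So the drift of $\bar X_i-\bar X_i^{[k]}$ has $L^2$-norm at most $(A^\CC y)_i+vy_i+C\gamma_i$. Its martingale part is driven by the orthogonal martingales $M_l$, $l\ne k$, $M_k$ and $M_k^{[k]}$. The integrands against the last two have norm at most $C\gamma_i$. So the vector of all integrands has $L^2$-norm at most
\[ \big((\Si^\CC y)_i^2+v^2y_i^2\big)^{1/2}+C\gamma_i. \]
It\^o's formula gives, for a constant $C_1\ge1$ depending only on $T$ and $v$,
\[
\frac{\dd}{\dd t}y_i^2\le2y_i(A^\CC y+C_1\gamma)_i+(\Si^\CC y+C_1\gamma)_i^2+2C_1y_i^2.
\]
Hence $\ee^{-C_1t}y/C_1$ is a subsolution, and Lemma~\ref{odelemma}(1) applies.
\end{proof}

We recall the Efron--Stein decomposition \cite{ES}. Every square-integrable random vector is an orthogonal sum $Y=\sum_VY_V$ over the sets $V\subseteq\{1,\dots,K\}$. The maps $Y\mapsto Y_V$ are orthogonal projections, and
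\begin{equation}\label{ESd}
\E[Y\,|\,\omega_k,k\in J]=\sum_{V\subseteq J}Y_V,\qquad\sum_{V\ni k}\|Y_V\|^2=\tfrac12\|Y-Y^{[k]}\|^2.
\end{equation}
Consequently,
\begin{equation}\label{ESi}
\big\|Y-\E[Y\,|\,\omega_k,k\in J]\big\|^2\le\tfrac12\sum_{k\notin J}\|Y-Y^{[k]}\|^2.
\end{equation}
The next lemma extends \eqref{ESi} to kernels whose two arguments are dependent.

\begin{Lemma}\label{decouple}
Let $Y_0,\dots,Y_N$ be square-integrable random vectors with $\|Y_j-Y_j^{[k]}\|\le\alpha_{jk}$, and let $\mu_j$ be the law of $Y_j$. Let $\phi_1,\dots,\phi_N$ be deterministic kernels satisfying the Lipschitz bound in (A2), and put
\[ H_j=\phi_j(Y_0,Y_j)-\int\phi_j(Y_0,y)\,\mu_j(\dd y). \]
Then, for all $p_1,\dots,p_N\ge0$,
\[
\Big\|\sum_jp_jH_j\Big\|\le3\Big|\sum_jp_j\alpha_j\Big|_2+7\lambda\sum_jp_j|\alpha_0\wedge\alpha_j|_2.
\]
\end{Lemma}

\begin{proof}
For $\lambda=0$ this follows from \eqref{ESi} with $J=\emptyset$. Let $\lambda=1$, and put
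\[
J_j=\{k:\alpha_{jk}\ge\alpha_{0k}\},\qquad d_j^2=|\alpha_0\wedge\alpha_j|_2^2=\sum_{k\in J_j}\alpha_{0k}^2+\sum_{k\notin J_j}\alpha_{jk}^2.
\]
Write $H_j=H_j^0+H_j^1$ with $H_j^0=\E[H_j\,|\,\omega_k,k\notin J_j]$.

The variables $\hat Y_0=\E[Y_0\,|\,\omega_k,k\notin J_j]$ and $\hat Y_j=\E[Y_j\,|\,\omega_k,k\in J_j]$ are independent. By \eqref{ESi}, they are within $L^2$-distance $d_j$ of $Y_0$ and $Y_j$, respectively. Define $\hat H_j$ as $H_j$, but from $\hat Y_0$, $\hat Y_j$ and the law of $\hat Y_j$. Then $\|H_j-\hat H_j\|\le4d_j$ and $\E[\hat H_j\,|\,\omega_k,k\notin J_j]=0$. Therefore $\|H_j^0\|\le4d_j$.

Next, $\|H_j-H_j^{[k]}\|\le2\alpha_{0k}+\alpha_{jk}$, so that
\begin{equation}\label{comp}
\sum_{V\ni k}\|(H_j)_V\|^2\le\tfrac92\max(\alpha_{0k},\alpha_{jk})^2.
\end{equation}
By \eqref{ESd}, $\E\langle H_j^1,H_l^1\rangle$ is the sum of $\E\langle(H_j)_V,(H_l)_V\rangle$ over the sets $V$ that meet both $J_j$ and $J_l$. The sets that meet $J_j\cap J_l$ contribute at most
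\[
\sum_{k\in J_j\cap J_l}\sum_{V\ni k}\|(H_j)_V\|\,\|(H_l)_V\|\le\tfrac92\sum_k\alpha_{jk}\alpha_{lk}.
\]
Each remaining set meets both $J_l\setminus J_j$ and $J_j\setminus J_l$. By \eqref{comp}, the sum of $\|(H_j)_V\|^2$ over these sets is at most $\frac92\sum_{k\in J_l\setminus J_j}\alpha_{0k}^2\le\frac92d_l^2$. Symmetrically, the sum of $\|(H_l)_V\|^2$ is at most $\frac92d_j^2$. So these sets contribute at most $\frac92d_jd_l$. Summing over $j$ and $l$ gives
\[
\Big\|\sum_jp_jH_j^1\Big\|^2\le\frac92\Big|\sum_jp_j\alpha_j\Big|_2^2+\frac92\Big(\sum_jp_jd_j\Big)^2.
\]
Together with the bound on $H_j^0$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Upper bound.} Let $\calt$ be the map of the IPS. By (A2), the drift of $(\calt\bar X-\bar X)_i$ is bounded in absolute value by
\[
\Big|\sum_jA^\PP_{ij}\Big(\phi_{ij}(t,\bar X_i,\bar X_j)-\int\phi_{ij}(t,\bar X_i,y)\,\mu_j(t,\dd y)\Big)\Big|.
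\]
By Lemmas~\ref{infl} and~\ref{decouple}, this has $L^2$-norm at most $Cq_i(A^\PP,t)$. In the same way, the volatility has $L^2$-norm at most $Cq_i(\Si^\PP,t)$ for almost every $t$. Doob's inequality and Lemma~\ref{stab} give $\Delta\le CR_\lambda$.

\emph{Lower bound.} We construct particles with one complex coordinate for each source. The noise acts perpendicularly to the position, so that the modulus follows \eqref{ode} without fluctuation. One further coordinate records the periphery error. Fix $\eps,\delta\in(0,1)$ and put $w=\eps u^\delta$.

\emph{Step 1: the sources.} Source $k$ carries a Brownian motion $M_k$, a variable $\zeta_k$ uniform on $\{0,1\}$, and a standard exponential variable $\tau_k$. They are independent, and $\zeta_k,\tau_k$ are known at time $0$. Put $Z=\mathrm{diag}(\zeta_1,\dots,\zeta_K)$. Let $\pi(j)$ be the index $k$ that minimizes $\tau_k/\Ga_{jk}^2$, with $1/0=\infty$. Then
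\begin{equation}\label{race}
\mathbb P[\pi(j)=k]=\Ga_{jk}^2/|\Ga_j|_2^2\le v^2\Ga_{jk}^2,
\end{equation}
and $L_j=M_{\pi(j)}$ is a Brownian motion. Define the phases
\[
\theta_{jk}(t)=\int_0^t\frac{(\Si^\CC u^\delta+\Ga)_{jk}}{u_{jk}^\delta+\delta}\,\dd L_j.
\]

\emph{Step 2: the complex coordinates.} The state of particle $j$ is $X_j=(X_{j1},\dots,X_{jK},Y_j)\in\mathbb C^K\times\R$. For $x\in\mathbb C^K\times\R$ define the row vector
\[ h_j(t,x)=\big((|x_k|-\eps\delta)^+\wedge w_{jk}(t)\big)_{k\le K}, \]
which is $1$-Lipschitz in $x$. Let $h$ be the matrix with rows $h_j(t,X_j(t))$, and set
\[
\dd X_{jk}=\ee^{\ii\theta_{jk}}\Big((A^\CC h+\eps\Ga Z)_{jk}\,\dd t+\ii\,(\Si^\CC h+\eps\Ga Z)_{jk}\,\dd L_j\Big),\qquad X_{jk}(0)=\eps(\zeta_k\Ga_{jk}+\delta).
\]
These equations involve neither the fields nor $Y$, so they are the same in the IPS and the PMFS. Their solution is
\[
X_{jk}=\eps\delta\quad\text{on }\{\zeta_k=0\},\qquad X_{jk}=\eps(u_{jk}^\delta+\delta)\ee^{\ii\theta_{jk}}\quad\text{on }\{\zeta_k=1\}.
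\]
Indeed, this process has $h=wZ$. Moreover, if $r=u_{jk}^\delta+\delta$ and $g=(\Si^\CC u^\delta+\Ga)_{jk}$, It\^o's formula gives
\[
\dd(r\ee^{\ii\theta_{jk}})=\ee^{\ii\theta_{jk}}\Big(\Big(\frac{\dd r}{\dd t}-\frac{g^2}{2r}\Big)\dd t+\ii g\,\dd L_j\Big),
\]
and the inner bracket equals $(A^\CC u^\delta+\Ga)_{jk}$ by \eqref{ode}.

\emph{Step 3: the last coordinate.} Choose the kernels, with values in $\R^K\times\R\subseteq\R^{2K+1}$, as
\[
\phi_{jl}(t,x,y)=\psi_{jl}(t,x,y)=\tfrac12\Big(h_l(t,y),\ \lambda\,\big|h_j(t,x)\wedge w_l(t)-h_l(t,y)\wedge w_j(t)\big|_2\Big).
\]
In the IPS, the field of particle $j$ belonging to $P\in\{A^\PP,\Si^\PP\}$ equals $\frac12((Pw)_jZ,0)$. In the PMFS the second argument is computed from an independent copy $\tilde\zeta$ of $\zeta$. Given $\zeta$, the variables $|\zeta_k-\tilde\zeta_k|$ are again independent and uniform on $\{0,1\}$. So the field in the PMFS is deterministic, and equals
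\[
z_j(P,t)=\tfrac12\Big(\tfrac12(Pw)_j,\ \lambda\sum_lP_{jl}\,\E\big[|(w_j\wedge w_l)Z|_2\big]\Big).
\]
Since $|\zeta_k-\frac12|=\frac12$, the two fields are at distance exactly $|z_j(P,t)|$. Jensen's inequality gives $\E[|(w_j\wedge w_l)Z|_2]\ge\frac12|w_j\wedge w_l|_2$. Hence
\[ c\eps\,q_j^\delta(P,t)\le|z_j(P,t)|\le C\eps, \]
where $q^\delta$ is \eqref{q} with $u^\delta$ in place of $u$. Now set $Y_j(0)=0$ and
\[
\dd Y_j=\big(|\Phi_j-z_j(A^\PP,t)|\wedge|z_j(A^\PP,t)|\big)\dd t+\big(|\Psi_j-z_j(\Si^\PP,t)|\wedge|z_j(\Si^\PP,t)|\big)\dd L_j.
\]
Then $\bar Y_j\equiv0$, whereas
\begin{equation}\label{Y}
\|Y_j(T)\|^2=\Big(\int_0^T|z_j(A^\PP,t)|\,\dd t\Big)^2+\int_0^T|z_j(\Si^\PP,t)|^2\,\dd t.
\end{equation}

\emph{Step 4: admissibility.} The system has the form \eqref{IPS}, where $G_{jl}$ is $1_{\{\pi(j)=l\}}$ times the coefficient of $\dd L_j$. Condition (A2) follows from Minkowski's inequality, since the complex components of the coefficients depend only on $x$ and the last component only on $z$. By the truncations and Lemma~\ref{odelemma}(2), $|F_j|$ and $|G_j|$ are at most $C\eps$, uniformly in all arguments and in $\delta$. Thus (A1) holds if $\eps$ is small and $\delta\le K^{-1/2}$.

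For (A3), resample source $l$ and let $D_{jl}=\{\pi(j)=l\}\cup\{\pi^{[l]}(j)=l\}$. Outside $D_{jl}$ we have $G_{jl}=0$, and $\pi(j)$, $L_j$ and the phases $\theta_{jk}$ are unchanged. There the coefficients of particle $j$ change only through $\zeta_l$, and by at most $\eps\Ga_{jl}$. So we may take $\eta_{jl}=\eps\Ga_{jl}+C\eps1_{D_{jl}}$, whose norm is at most $C\eps\Ga_{jl}$ by \eqref{race}. The initial value changes by at most $\eps\Ga_{jl}$.

The system is therefore $\lambda$-admissible for some $\eps$ depending only on $T$ and $v$, and for all small $\delta$. Letting $\delta\downarrow0$ in \eqref{Y} gives $\cale_\lambda\ge cR_\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
(1) Since $|u_i\wedge u_j|_2^2\le u_iu_j'$ and $|u_i|_2\le C$, the Cauchy--Schwarz inequality gives
\[
\sum_jP_{ij}|u_i\wedge u_j|_2\le\big(v\,u_i(Pu)_i'\big)^{1/2}\le C|(Pu)_i|_2^{1/2}.
\]
Hence $R_0\le R_1\le CR_0^{1/2}$, and it suffices to consider $\lambda=0$. Let $\varrho_n$ be the quantity in \eqref{crit}, so that $\varrho_n\le C(2v)^n$. By Lemma~\ref{odelemma}(2),
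\[ R_0\le C\sum_n(T+\sqrt T)^n\varrho_n/\sqrt{n!}. \]
Sufficiency follows by dominated convergence. Lemma~\ref{odelemma}(3), used for $t\ge T/2$, gives $R_0\ge c_n\varrho_n$ with $c_n>0$ depending only on $n$ and $T$. This proves necessity.

(2) Let $g_n=P_i(A^\CC)^n$. By the nonnegativity of $Q$ and \eqref{CS},
\[
\Big(\frac{t^n}{n!}\Big)^2g_nQg_n'\le q_i(P,t)^2\le C\sum_l\frac{T^l}{l!}(g_lQg_l')^{1/2}.
\]
As $(g_lQg_l')^{1/2}\le Cv^l$, the stated condition is equivalent to $R_\lin\to0$. Now apply Theorem~\ref{linear}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nohub}]
The lower bound follows from $u\ge\Ga\ge\mathrm I/v$. By \eqref{Xi}, the row and column sums of $u$ are at most $C$, and hence so is its operator norm on $\ell^2$. Thus $|(Pu)_i|_2\le C|P_i|_2$. Furthermore,
\[
\sum_jP_{ij}|u_i\wedge u_j|_2\le|P_i|_2\Big(\sum_{j,k}u_{ik}u_{jk}\Big)^{1/2}\le C|P_i|_2.
\]
In the linear case, $\ee^{tA^\CC}$ and the symmetric matrix $Q$ have bounded operator norms on $\ell^2$ for the same reason.
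\end{proof}

\begin{proof}[Proof of Theorem~\ref{cond}]
Define $\mathcal PY=(\E_i[Y_i])_i$. Integration over some of the sources preserves adaptedness, predictability and c\`adl\`ag paths, and Jensen's inequality gives $\|\mathcal PY\|_t\le\|Y\|_t$. For predictable square-integrable $H$, the process $\E_i[\int H\,\dd M_k]$ equals $\int\E_i[H]\,\dd M_k$ if $k\in S_i$, and vanishes otherwise. This is clear for simple integrands and extends by the It\^o isometry. So \eqref{CMFS} is the fixed point equation for $\mathcal P\calt$, where $\calt$ is the map of the IPS. Since $\mathcal P\calt$ satisfies \eqref{lip}, there is a unique solution.

(1) Apply Lemma~\ref{stab} to $\mathcal P\calt$ and the process $X=\calt X$. This gives
\[ \|X-\hat X\|_T\le C\|X-\mathcal PX\|_T. \]
If $\mathcal PY=Y$, then $\|X-\mathcal PX\|_T=\|(X-Y)-\mathcal P(X-Y)\|_T\le2\|X-Y\|_T$.

(2) Here $\bar X=X$, so Lemma~\ref{infl} applies to $X$. Together with (A2), (A3) and \eqref{Xi}, it shows that resampling source $k$ changes each of $X_i(0)$, $F_i(t,X(t))$ and $G_i(t,X(t))$ by at most $CB_{ik}$ in $L^2$. Also $\|G_{ik}(t,X(t))\|\le C\Ga_{ik}\le CB_{ik}$. Now
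\begin{align*}
X_i(t)-\E_i[X_i(t)]={}&X_i(0)-\E_i[X_i(0)]+\int_0^t(F_i-\E_i[F_i])\,\dd s\\
&+\sum_{k\in S_i}\int_0^t(G_{ik}-\E_i[G_{ik}])\,\dd M_k+\sum_{k\notin S_i}\int_0^tG_{ik}\,\dd M_k.
\end{align*}
By \eqref{ESi} and Doob's inequality, the supremum of each term has norm at most $C(\sum_{k\notin S_i}B_{ik}^2)^{1/2}$. Combine this with (1).

(3) We have $|B|_\infty\le C$. Let $S_i$ index the $\min(d,K)$ largest entries of $B_i$. Every other entry is at most $|B_i|_1/d$, so $\sum_{k\notin S_i}B_{ik}^2\le|B_i|_1^2/d$.

(4) Let $N=K=2d$ and $\dd X_i=N^{-1}\sum_jX_j\,\dd t+\dd M_i$, with Brownian motions $M_i$ and $X(0)=0$. Then
\[
X_i(T)=M_i(T)+\frac1N\sum_{k=1}^N\int_0^T(\ee^{T-s}-1)\,\dd M_k(s).
\]
This is a sum of independent contributions from the $N$ sources, each with variance at least $c/N^2$. A function of at most $d$ sources is independent of at least $d$ of these contributions. Its squared $L^2$-distance from $X_i(T)$ is therefore at least $cd/N^2=c/(4d)$.
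\end{proof}

\end{document}
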